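\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{On bound states in bent photonic crystal waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a periodic Maxwell operator in two or three dimensions have a spectral gap, and let a line defect produce guided waves in this gap. We prove that bending the defect creates eigenvalues below the guided spectrum. For weak defects at a non--degenerate edge with a single minimum, this happens for every bend whose arms are related by a symmetry of the crystal. The ratio of the binding energies of the bent and the straight guide then tends to a limit which depends only on the dimension and on an effective angle. For sharp bends in the plane we obtain bound states without any assumption on the edge or on symmetry.
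\end{abstract}

\section{Introduction and main results}

\subsection{General discussion}

A photonic crystal is a periodic dielectric whose Maxwell operator has a gap in the spectrum. Light with a frequency in the gap can be guided along a line defect. It is natural to ask whether a bend of the defect traps light.

For waveguides with hard walls the corresponding question was answered by Exner and \v Seba \cite{ES} and by Goldstone and Jaffe \cite{GJ}: bending creates bound states. Exner and Ichinose \cite{EI} and Exner and Kondej \cite{EK} proved the same for singular interactions supported by curves in $\R^2$ and $\R^3$. These results concern the bottom of the spectrum, where the Rayleigh--Ritz principle applies and the Green function is positive. Neither is true in a gap.

Mekis, Fan and Joannopoulos \cite{MFJ} computed bound states at bends for particular crystals. The mathematical theory (see \cite{Ku} for the background) has mainly dealt with straight defects. Guided waves were studied by Kuchment and Ong \cite{KO}, by Ammari and Santosa \cite{AS} and, for weak defects, by Brown, Hoang, Plum, Radosz and Wood \cite{BHPW,BHPRW}. Cardone, Nazarov and Taskinen \cite{CNT} described the essential spectrum created by semi--infinite defects. Trapped modes have been constructed in special thin, graph--like media, see e.g.\ \cite{DFJV}. As far as we know, it has remained open whether bending binds in a general crystal.

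We give an affirmative answer in two regimes. Subsection~\ref{s:any} treats weak defects and arbitrary angles. Subsection~\ref{s:sharp} treats defects of finite contrast and sharp angles. We make no claim for strong defects with arbitrary angles. In Section~\ref{s:minimax} the eigenvalues in the gap are characterised by minimax levels, and Sections~\ref{s:p1} and~\ref{s:p2} contain the proofs of the theorems. The facts we need about the Maxwell operator are collected in the appendix.

Throughout, $d\in\{2,3\}$, and $\M_\eps$ is the first order Maxwell operator with permittivity $\eps$. For $d=2$ one of the two polarisations is fixed. The permittivity $\eps_0$ is periodic with respect to a lattice $\Lambda$ with cell $\mathcal C$. We assume that $0\leqslant\omega_-<\omega_+$ and
\[
 (\omega_-,\omega_+)\cap\sigma(\M_{\eps_0})=\emptyset,\qquad \omega_+\in\sigma(\M_{\eps_0}).
\]
Scalar products are linear in the second argument. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$ and $\hat u(P):=\int\e^{-\ii Px}u(x)\,dx$.

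\subsection{Bends of arbitrary angle}\label{s:any}

We call the edge $\omega_+$ \emph{regular} if it is attained at only finitely many quasimomenta $k_1,\dots,k_N$, is a simple Bloch eigenvalue at each of them, and the band functions satisfy
\[
 \omega^{(v)}(k_v+q)=\omega_++q\cdot W_vq+O(|q|^3)\quad\text{with }W_v>0.
\]
Let $\phi_v$ be the electric field of the Bloch wave at $k_v$, normalised by
\begin{equation}\label{norm}
 \frac1{|\mathcal C|}\int_{\mathcal C}\eps_0|\phi_v|^2=\frac{\omega_+}{2\sqrt{\det W_v}}.
\end{equation}

A \emph{straight guide} is a bounded function $\xi\geqslant0$ which has a period $a\in\Lambda\setminus\{0\}$ and vanishes outside a cylinder (a strip, if $d=2$) around $\R a$. Let $Z$ be the part of this cylinder where $c\leqslant x\cdot a<c+|a|^2$, for some $c$. We put
\[
 p_v:=k_v\cdot a,\quad \ell_v:=|W_v^{-1/2}a|,\quad \gamma_v:=\int_Z\xi|\phi_v|^2,\quad \alpha_v:=\frac{\gamma_v}{\ell_v},\quad \alpha:=\max_v\alpha_v.
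\]

Let $\mathsf R$ be an isometry of $\R^d$ with linear part $R$, such that $\eps_0\circ\mathsf R=\eps_0$, $R\Lambda=\Lambda$ and $Ra\neq\pm a$. A \emph{bent guide} is any bounded function $\zeta\geqslant0$ with
\[
 \zeta=\xi_++\xi_+\circ\mathsf R^{-1}\ \text{ outside a compact set},\qquad \xi_+:=\xi\,1_{\{x\cdot a\geqslant0\}}.
\]
Thus the shape of the junction is arbitrary. The \emph{effective angle} $\theta_v\in(0,\pi)$ is the angle between $W_v^{-1/2}a$ and $W_v^{-1/2}Ra$.

To describe the limit we need the functions
\begin{align*}
 \G(s)&:=\frac{K_0(s)}{2\pi},& g(s)&:=\frac1{2s}&&\text{for }d=2,\\
 \G(s)&:=\frac{\e^{-s}}{4\pi s},& g(s)&:=-\frac{\ln s}{2\pi}&&\text{for }d=3,
\end{align*}
where $K_0$ is the Macdonald function. Let
\[
 m(P):=g(1)-g(\langle P\rangle),\qquad \rho(x,y):=(x^2+y^2-2xy\cos\theta)^{1/2}.
\]
For $u=(u_1,u_2)\in L^2(\R_+)^2$, extended by zero, we define
\begin{gather*}
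 \mathfrak m[u]:=\frac1{2\pi}\int_\R m\,\big(|\hat u_1|^2+|\hat u_2|^2\big)\,dP,\\
 \mathfrak c[u]:=2\Re\iint\overline{u_1(x)}\,u_2(y)\,\G\big(\rho(x,y)\big)\,dx\,dy .
\end{gather*}
With $\mathfrak D:=\{u:\mathfrak m[u]<\infty\}$ let
\[
 \mu_j(\theta):=\bigg(\sup_{\substack{\mathfrak V\subset\mathfrak D\\ \dim\mathfrak V=j}}\ \inf_{u\in\mathfrak V\setminus\{0\}}\frac{\mathfrak c[u]-\mathfrak m[u]}{\|u\|^2}\bigg)_+,
 \qquad
 r_j(\theta):=\begin{cases}1+2\mu_j(\theta),&d=2,\\ \e^{2\pi\mu_j(\theta)},&d=3.\end{cases}
\]
Up to an additive constant, $\mathfrak c-\mathfrak m$ is the Birman--Schwinger form of \cite{EI,EK} for a broken line. We show in Lemma~\ref{l:model} that $\mu_1(\theta)>0$ for all $\theta\in(0,\pi)$.

\begin{The}\label{t:any}
Let $\xi$ and $\zeta$ be as above, and assume that
\begin{itemize}
\item[\rm(i)] the edge $\omega_+$ is regular and $\alpha>0$;
\item[\rm(ii)] $p_1,\dots,p_N$ are distinct modulo $2\pi$;
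\item[\rm(iii)] $Rk_v\equiv\pm k_v$ modulo the dual lattice whenever $\alpha_v=\alpha$.
\end{itemize}
Then the following holds as $t\searrow0$.
\begin{itemize}
\item[\rm(a)] The spectrum of $\M_{\eps_0+t\xi}$ has a lowest point $\tau_t$ in $(\omega_-,\omega_+)$. We have $\omega_+-\tau_t\sim\alpha^2t^2/4$ for $d=2$, and $\omega_+-\tau_t\sim C\e^{-4\pi/(\alpha t)}$ with some $C>0$ for $d=3$.
\item[\rm(b)] The spectrum of $\M_{\eps_0+t\zeta}$ in $(\omega_-,\tau_t)$ is discrete and not empty. More precisely, there is $v$ with $\alpha_v=\alpha$ such that, for every $j$ with $\mu_j(\theta_v)>0$, the $j^{\mathrm{th}}$ eigenvalue $\omega_j(t)$ in this interval exists for small $t$, and
\begin{equation}\label{ratio}
 \liminf_{t\searrow0}\frac{\omega_+-\omega_j(t)}{\omega_+-\tau_t}\geqslant r_j(\theta_v)^2>1.
\end{equation}
\item[\rm(c)] If $N=1$, the quotient in \eqref{ratio} converges to $r_j(\theta_1)^2$.
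\end{itemize}
\end{The}

Eigenvalues are counted from below with multiplicity. For $N=1$ the assumptions (ii) and (iii) hold automatically. The limit in (c) depends neither on the profile of the guide nor on the junction. Theorem~\ref{t:any} is proved in Section~\ref{s:p1}.

\subsection{Sharp bends in an arbitrary planar crystal}\label{s:sharp}

Now let $d=2$. We make no assumption on the edge. Let $\eps_1$ be a second $\Lambda$--periodic permittivity with
\begin{equation}\label{contrast}
 \operatorname{ess\,inf}\frac{\eps_1}{\eps_0}>1,\qquad \omega_-^2\operatorname{ess\,sup}\frac{\eps_1}{\eps_0}<\omega_+^2 .
\end{equation}
For $S\subset\R^2$ let $\eps_S$ be equal to $\eps_1$ on $S$ and to $\eps_0$ elsewhere. Fix $a\in\Lambda\setminus\{0\}$ and a width $w>0$. Consider two rays with a common vertex which form the angles $\pm\vartheta$ with $a$. Let $V_\vartheta$ be the $w/2$--neighbourhood of their union. Let $S_{\pm\vartheta}$ be the $w/2$--neighbourhoods of the two lines containing them.

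\begin{The}\label{t:sharp}
There exist a position of the vertex, $\omega_*\in(\omega_-,\omega_+)$ and $c>0$ with the following property. For all small $\vartheta>0$ the two straight guides $\M_{\eps_S}$, $S=S_{\pm\vartheta}$, have no spectrum in $(\omega_-,\omega_*]$. For $S=V_\vartheta$ the spectrum of $\M_{\eps_S}$ in this interval is discrete and contains at least $c/\vartheta$ eigenvalues, counted with multiplicity.
\end{The}

Theorem~\ref{t:sharp} is proved in Section~\ref{s:p2}.

\section{Minimax levels in the gap}\label{s:minimax}

Let $JE:=(E,0)$ and $\hat\eps:=\operatorname{diag}(\eps,1)$. For $\omega\in(\omega_-,\omega_+)$ we define the bounded self--adjoint operator
\[
 G(\omega):=\omega J^*(\M-\omega\hat\eps_0)^{-1}J=\omega^2(\curl\curl-\omega^2\eps_0)^{-1}
\]
on electric fields. With $A:=\eps_0^{-1/2}\curl\curl\eps_0^{-1/2}\geqslant0$ we have
\begin{equation}\label{GA}
 G(\omega)=\eps_0^{-1/2}\frac{\omega^2}{A-\omega^2}\,\eps_0^{-1/2}\leqslant\frac{\omega^2}{\omega_+^2-\omega^2}\,\eps_0^{-1}.
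\end{equation}
In particular, $G$ is norm continuous and non--decreasing in $\omega$. For a bounded function $\eta\geqslant0$ let $K_\eta(\omega):=\eta^{1/2}G(\omega)\eta^{1/2}$ and
\[
 \beta_j(\eta,\omega):=\sup_{\dim\mathfrak V=j}\ \inf_{f\in\mathfrak V\setminus\{0\}}\frac{\langle f,K_\eta(\omega)f\rangle}{\|f\|^2}.
\]
The next lemma is a version of the Birman--Schwinger principle in a gap, cf.\ \cite{ADH,FK}.

\begin{Lem}\label{l:minimax}
Suppose that $\beta_1(\eta,\omega)<1$ for some $\omega$ in the gap. Let $\omega_j$ be the smallest solution of $\beta_j(\eta,\omega)=1$, if there is one. Then $\omega_1$ is the lowest point of $\sigma(\M_{\eps_0+\eta})$ in the gap, and there is no such point if $\omega_1$ does not exist. If $(\omega_-,\omega_j]$ contains no essential spectrum, then $\omega_j$ is the $j^{\mathrm{th}}$ eigenvalue in the gap.
\end{Lem}

\begin{proof}
Let $X:=J\eta^{1/2}$ and $Y:=\omega\eta^{1/2}J^*(\M-\omega\hat\eps_0)^{-1}$. Then
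\[
 \M-\omega\hat\eps_0-\omega J\eta J^*=(1-XY)(\M-\omega\hat\eps_0),\qquad YX=K_\eta(\omega).
\]
Hence $\M_{\eps_0+\eta}-\omega$ is invertible, or Fredholm, if and only if $1-K_\eta(\omega)$ is, and their kernels have the same dimension. The levels $\beta_j$ and their limit $\beta_\infty=\sup\sigma_{\rm ess}(K_\eta)$ are continuous and non--decreasing in $\omega$. Since $\beta_1=\max\sigma(K_\eta)$, the first claim follows.

Under the additional assumption $\beta_\infty\neq1$ on $(\omega_-,\omega_j]$, so that $\beta_\infty<1$ there. The multiplicity of $\omega$ is then the number of indices $i$ with $\beta_i(\eta,\omega)=1$. Eigenvalues in this interval are isolated, so each $\beta_i$ takes the value $1$ at most once.
\end{proof}

\begin{Lem}\label{l:ess}
Suppose that, outside a compact set, $\eta$ is supported within a bounded distance of two rays with different directions, and coincides with $\eta_1$ and $\eta_2$, respectively, in open cones around them. Then the essential spectrum of $\M_{\eps_0+\eta}$ in the gap is contained in $\sigma(\M_{\eps_0+\eta_1})\cup\sigma(\M_{\eps_0+\eta_2})$.
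\end{Lem}

\begin{proof}
Let $\eta_0:=0$. Take a smooth partition of unity $\chi_0+\chi_1+\chi_2=1$, homogeneous of degree zero at infinity, such that $\eta=\eta_i$ on $\operatorname{supp}\chi_i$ outside a compact set. A singular Weyl sequence $(\Psi_n)$ at $\omega$ tends to zero in $L^2_{\rm loc}$, see the appendix. Since $\nabla\chi_i$ vanishes at infinity, $(\M_{\eps_0+\eta_i}-\omega)\chi_i\Psi_n\to0$. If $\omega$ belongs to none of the three spectra, this gives $\Psi_n\to0$, a contradiction.
\end{proof}

We fix a large ball $\mathcal B$. For $l\in\Lambda$ we define $G_l$ in $L^2(\mathcal B)$ by $\langle F,G_lF'\rangle:=\langle F(\cdot-l),GF'\rangle$. The Floquet decomposition gives
\begin{equation}\label{floquet}
 G_l=\frac{|\mathcal C|}{(2\pi)^d}\int\e^{\ii k\cdot l}\,\Gamma(k,\omega)\,dk .
\end{equation}
The integral is over the dual torus, and $\Gamma(k,\omega)$ is the fibre of $G(\omega)$, regarded as a form on the Floquet transforms of functions from $L^2(\mathcal B)$. For fixed $\omega$ it is smooth in $k$, so $\|G_l\|$ decays faster than any power of $|l|$.

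Let $\xi$ be a straight guide with cell $Z\subset\mathcal B$. Cutting the cylinder into the cells $Z+na$ turns $K_\xi$ into a convolution operator in $\ell^2(\mathbb Z,L^2(Z))$ with the symbol
\begin{equation}\label{symbol}
 \mathsf K(p)=\sum_{n\in\mathbb Z}\e^{-\ii pn}\,\xi^{1/2}G_{na}\,\xi^{1/2}.
\end{equation}
By \eqref{floquet}, $\mathsf K(p)$ is the mean value of $\xi^{1/2}\Gamma(k,\omega)\xi^{1/2}$ over $\{k:k\cdot a\equiv p\}$. If $\beta_1(\xi,\omega)>0$, then $\beta_1(\xi,\omega)=\max_p\max\sigma(\mathsf K(p))$.

\section{Proof of Theorem \ref{t:any}}\label{s:p1}

In this section $\omega=\omega_+-\kappa^2$, and all asymptotic statements refer to $\kappa\searrow0$. We will use the scaling relation
\begin{equation}\label{scaling}
 g(\kappa)-g(\kappa s)=\kappa^{d-3}\big(g(1)-g(s)\big).
\end{equation}

\subsection{The limiting form}

\begin{Lem}\label{l:model}
The form $\mathfrak c$ is bounded, $C_0^\infty(\R_+)^2$ is a core for $\mathfrak m$, and $\mu_1(\theta)>0$ for all $\theta\in(0,\pi)$.
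\end{Lem}

\begin{proof}
We have $\rho(x,y)\geqslant(x+y)\sin(\theta/2)$ and $\G(s)\leqslant C/s$. Thus $\mathfrak c$ is bounded by Hilbert's inequality. To approximate $u\in\mathfrak D$, shift it to the right, mollify it and cut off the resulting $H^1$ function.

Let $u_1=u_2=\e^{-\delta x}$ and $I:=\int_0^\infty s\G(s)\,ds$. Since $m(P)=\int_\R\G(|x|)(1-\cos Px)\,dx$, monotone convergence gives, as $\delta\searrow0$,
\[
 \mathfrak m[u]\to\frac1\pi\int_\R\frac{m(P)}{P^2}\,dP=2I,\qquad \mathfrak c[u]\to2I\,\frac{\pi-\theta}{\sin\theta}.
\]
For the second limit write $\rho(x,y)=|xn-yn'|$ with unit vectors $n,n'$ at the angle $\theta$. The point $xn-yn'$ runs through a plane sector of opening $\pi-\theta$, with the Jacobian $\sin\theta$. Finally, $\pi-\theta>\sin\theta$.
\end{proof}

\subsection{The resolvent near the edge}

Let $\G_\kappa(s):=\kappa^{d-2}\G(\kappa s)$ for $s>0$, and $\G_\kappa(0):=0$. Let $L_\kappa:=|\ln\kappa|$ for $d=2$ and $L_\kappa:=1$ for $d=3$. Expansions of the following kind are well known for scalar operators, see e.g.\ \cite{KR}. We need one which is uniform in $\kappa$.

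\begin{Lem}\label{l:green}
For $l\in\Lambda$ we have
\begin{gather*}
 G_l=\sum_{v=1}^N\e^{\ii k_v\cdot l}\,\G_\kappa\big(|W_v^{-1/2}l|\big)\,\phi_v\langle\phi_v,\cdot\rangle+D_l,\\
 \|D_l\|\leqslant CL_\kappa\langle l\rangle^{1-d}\langle\kappa l\rangle^{-1}.
\end{gather*}
For $d=3$ every $D_l$ converges in norm as $\kappa\searrow0$.
\end{Lem}

\begin{proof}
Away from the points $k_v$ the operator $\Gamma(k,\omega)$ is smooth in $k$, uniformly up to $\omega=\omega_+$. For small $q=k-k_v$, analytic perturbation theory of a simple eigenvalue and \eqref{norm} give
\[
 \Gamma(k,\omega)=\frac{\sqrt{\det W_v}}{|\mathcal C|}\,\frac{\phi_v\langle\phi_v,\cdot\rangle}{q\cdot W_vq+\kappa^2}+\Gamma_v(q,\kappa),\qquad
 \|\partial_q^\nu\Gamma_v\|\leqslant C_\nu(|q|+\kappa)^{-1-|\nu|}.
\]
Here we have used that the electric field carries half of the energy of a Bloch wave.

We insert this into \eqref{floquet} with smooth cut--offs around the points $k_v$. Let $l\neq0$. In the main terms the cut--offs can be removed at the cost of $O(|l|^{-d})$, and the integrals over $\R^d$ give the stated sum. The region away from the points $k_v$ also contributes $O(|l|^{-d})$.

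We split $\Gamma_v$ smoothly into pieces on which $|q|+\kappa$ is comparable to $s=2^n\kappa$, $n\geqslant0$. Integration by parts bounds the contribution of such a piece by $Cs^{d-1}\min\{1,(s|l|)^{-d}\}$. The sum over $n$ is at most $C|l|^{1-d}\langle\kappa l\rangle^{-1}$.

The bound for $l=0$ follows from $\|\Gamma\|\leqslant C\sum_v(|k-k_v|+\kappa)^{-2}$. For $d=3$ this also gives the convergence, by dominated convergence in \eqref{floquet}.
\end{proof}

\subsection{The straight guide}

For $0<h\leqslant1$ and $|p|\leqslant\pi$ we have
\begin{align*}
 \sum_{n\neq0}\frac{\e^{-h|n|-\ii pn}}{|n|}&=-2\ln\big|1-\e^{-h+\ii p}\big|,\\
 \sum_{n\neq0}K_0(h|n|)\,\e^{-\ii pn}&=\frac\pi{\sqrt{h^2+p^2}}+O(1+|\ln h|).
\end{align*}
For the second formula, use $K_0(x)=\int_0^\infty\e^{-x\cosh y}dy$ and
\[
 \sum_{n\neq0}\e^{-z|n|-\ii pn}=\frac{2z}{z^2+p^2}+O\big(\min\{1,1/z\}\big),\qquad z>0.
\]

Let $s_v:=(\kappa^2+|p-p_v|^2/\ell_v^2)^{1/2}$, with the distance taken modulo $2\pi$. Let $\Pi_v$ be the projector onto $e_v:=\gamma_v^{-1/2}\xi^{1/2}\phi_v\in L^2(Z)$. Indices with $\gamma_v=0$ are omitted. Then \eqref{symbol} and Lemma~\ref{l:green} give
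\begin{equation}\label{Kp}
 \mathsf K(p)=\sum_v\alpha_v\,g(s_v)\,\Pi_v+B(p,\kappa),\qquad \|B\|\leqslant CL_\kappa^2 .
\end{equation}
For $d=3$ the operator $B$ is norm continuous up to $\kappa=0$. Indeed, the series of the $D_{na}$ converges uniformly, and $|1-\e^{-h+\ii p}|/\sqrt{h^2+p^2}$ is continuous and positive.

By (ii), near $p_v$ we can write $\mathsf K(p)=\alpha_vg(s_v)\Pi_v+B_v$, where $B_v$ has the same properties as $B$. Let $b_v:=\langle e_v,B_v(p_v,0)e_v\rangle$ for $d=3$ and $b_v:=0$ for $d=2$. In both cases
\begin{equation}\label{bv}
 \langle e_v,B_ve_v\rangle=b_v+o(\kappa^{d-3})\quad\text{uniformly for }|p-p_v|\leqslant\sqrt\kappa .
\end{equation}
For $f=ze_v+y$ with $y\perp e_v$, and any $T>0$, we have
\begin{equation}\label{schur}
 \langle f,B_vf\rangle\leqslant\Big(\langle e_v,B_ve_v\rangle+\frac{\|B_v\|^2}T\Big)|z|^2+\big(T+\|B_v\|\big)\|y\|^2.
\end{equation}
We always take $T=\alpha g(\kappa)/4$. Then $\|B_v\|=o(T)$ and $\|B_v\|^2/T=o(\kappa^{d-3})$.

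Among the indices with $\alpha_v=\alpha$ we now fix one with the largest $b_v$, and call this value $b$. We claim that
\begin{equation}\label{straight}
 \beta_1(\xi,\omega)=\alpha g(\kappa)+b+o(\kappa^{d-3}).
\end{equation}
The lower bound follows by testing $\mathsf K(p_v)$ with $e_v$. For $p$ within the distance $\sqrt\kappa$ of some $p_{v'}$ with $\alpha_{v'}=\alpha$, the upper bound follows from \eqref{bv} and \eqref{schur}. For all other $p$, \eqref{Kp} and (ii) give $\mathsf K(p)\leqslant\alpha'g(\kappa)$ with some $\alpha'<\alpha$.

\subsection{The bent guide: lower bound}

We drop the chosen index $v$ from $\phi$, $W$, $\ell$, $\gamma$ and $\theta$, and put $h:=\kappa\ell$. The operator $G$ commutes with complex conjugation and with $U:E\mapsto RE\circ\mathsf R^{-1}$. By (iii) and the simplicity of the Bloch eigenvalue, $U\phi$ is a unimodular multiple of $\phi$ or of $\overline\phi$. For the same reason $RWR^{T}=W$.

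Let $a_1:=a$, $a_2:=Ra$, $Z_1:=Z$ and $Z_2:=\mathsf RZ$. Then
\[
 |W^{-1/2}(na_1-n'a_2)|=\ell\rho(n,n').
\]
We take the constant $c$ in the definition of $Z$ large. The arms $\mathcal A_i:=\bigcup_{n\geqslant0}(Z_i+na_i)$ are then disjoint, $\zeta=\xi$ on $\mathcal A_1$, and $\zeta=\xi\circ\mathsf R^{-1}$ on $\mathcal A_2$. The rest of the support of $\zeta$ is a bounded set $\mathcal A_0$. We may assume that $\mathcal B$ contains $\mathcal A_0$, $Z_1$ and $Z_2$.

For $f$ supported in the union of these three regions let $f_i:=f1_{\mathcal A_i}$. For $i=1,2$ we write
\begin{equation}\label{decomp}
 f_{i,n}(x):=\e^{-\ii nk_v\cdot a_i}f(x+na_i)=z_{i,n}\,\gamma^{-1/2}\zeta^{1/2}(x)\phi(x)+y_{i,n}(x),\quad x\in Z_i,
\end{equation}
with $y_{i,n}\perp\zeta^{1/2}\phi$ in $L^2(Z_i)$. Let $\tilde z_i(p):=\sum_n\e^{-\ii pn}z_{i,n}$.

We expand $\langle f_1,K_\zeta f_2\rangle$ with Lemma~\ref{l:green}. The index $v$ contributes
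\begin{equation}\label{crossmain}
 \gamma\sum_{n,n'\geqslant0}\overline{z_{1,n}}\,z_{2,n'}\,\G_\kappa\big(\ell\rho(n,n')\big),
\end{equation}
and the remainders $D_l$ contribute at most
\begin{equation}\label{crosserror}
 CL_\kappa\sum_{n,n'\geqslant0}\frac{\|f_{1,n}\|\,\|f_{2,n'}\|}{\langle n+n'\rangle^{d-1}\langle\kappa(n+n')\rangle}.
\end{equation}
For $d=2$ the matrix in \eqref{crosserror} has the Hilbert--Schmidt norm $O(L_\kappa^2)$. For $d=3$ it is dominated by a fixed Hilbert--Schmidt matrix.

\begin{Lem}\label{l:lower}
If $\mu_j(\theta)>0$, then $\beta_j(\zeta,\omega)\geqslant\alpha g(\kappa)+b+\alpha\kappa^{d-3}\big(\mu_j(\theta)+o(1)\big)$.
\end{Lem}

\begin{proof}
Given $u\in C_0^\infty(\R_+)^2$, we define $f$ by $f_0=0$, $y_{i,n}=0$ and $z_{i,n}=\sqrt h\,u_i(hn)$. Then $\|f\|\to\|u\|$. The functions $\sqrt h\,\tilde z_i(hP)$ converge to $\hat u_i(P)$. On $|P|\leqslant\pi/h$ they are bounded by $C_M\langle P\rangle^{-M}$ for every $M$. We have
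\[
 \langle f_1,K_\zeta f_1\rangle=\frac1{2\pi}\int_{-\pi}^\pi|\tilde z_1(p)|^2\,\langle e_v,\mathsf K(p_v+p)e_v\rangle\,dp .
\]
The region $|p|>\sqrt\kappa$ contributes less than any power of $\kappa$. By \eqref{scaling} and \eqref{bv},
\[
 \langle f_1,K_\zeta f_1\rangle=\big(\alpha g(\kappa)+b\big)\|f_1\|^2-\frac{\alpha\kappa^{d-3}}{2\pi}\int m\,|\hat u_1|^2\,dP+o(\kappa^{d-3}).
\]
The same holds for $f_2$ and $u_2$. Indeed, $U^{-1}f_2$ or its complex conjugate is, up to a phase, the trial function on $\mathcal A_1$ built from $u_2$ or $\overline{u_2}$, and $m$ is even.

It remains to consider the cross term. Since $\gamma\kappa^{d-2}/h=\alpha\kappa^{d-3}$, twice the real part of \eqref{crossmain} is $\alpha\kappa^{d-3}$ times a Riemann sum for $\mathfrak c[u]$. An index $v'\neq v$ contributes $\kappa^{d-3}$ times a Riemann sum of a fixed $C_0^\infty$ function, with an extra factor $\e^{\ii n(p_{v'}-p_v)}$ and a phase depending only on $n'$. By (ii) and summation by parts in $n$, this is $O(h\kappa^{d-3})$. The term \eqref{crosserror} is $o(\kappa^{d-3})$; for $d=3$ we use that only indices $n,n'\geqslant c/h$ occur. Thus
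\[
 \langle f,K_\zeta f\rangle-\big(\alpha g(\kappa)+b\big)\|f\|^2=\alpha\kappa^{d-3}\big(\mathfrak c[u]-\mathfrak m[u]+o(1)\big).
\]
The map $u\mapsto f$ is linear, so this holds uniformly on the unit sphere of every finite dimensional subspace. The claim follows from the core property in Lemma~\ref{l:model}.
\end{proof}

\subsection{The bent guide: upper bound}

\begin{Lem}\label{l:upper}
If $N=1$, then $\beta_j(\zeta,\omega)\leqslant\alpha g(\kappa)+b+\alpha\kappa^{d-3}\big(\mu_j(\theta)+o(1)\big)$.
\end{Lem}

\begin{proof}
Fix $\mu>\mu_j(\theta)$. Let $\Sigma:=\alpha\kappa^{d-3}$ and $\beta:=\alpha g(\kappa)+b+\Sigma\mu$. With the notation \eqref{decomp} we define
\[
 \mathcal N:=\sum_{i=1}^2\int_{-\pi}^\pi\big(\mu+m(p/h)\big)|\tilde z_i(p)|^2\frac{dp}{2\pi}+\frac\beta{2\Sigma}\Big(\|f_0\|^2+\sum_{i,n}\|y_{i,n}\|^2\Big).
\]
Then $\|f\|^2\leqslant C\mathcal N$. All error terms below are uniform in $f$. For $d=3$ we also have
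\begin{equation}\label{local}
 \|f_0\|^2=o(\mathcal N),\qquad \sup_{i,n}\|f_{i,n}\|^2=o(\mathcal N).
\end{equation}
This holds because $\beta\to\infty$ and $|z_{i,n}|^2\leqslant\mathcal N\int_{-\pi}^\pi(\mu+m(p/h))^{-1}dp$, where the integral tends to zero.

\emph{Diagonal terms.} By \eqref{Kp}, \eqref{scaling} and \eqref{schur},
\[
 \beta-\mathsf K(p_1+p)\geqslant(1-o(1))\,\Sigma\big(\mu+m(p/h)\big)\Pi_1+\frac\beta2(1-\Pi_1),\qquad|p|\leqslant\pi.
\]
For $|p|\leqslant\sqrt\kappa$ we have used \eqref{bv}. For $|p|>\sqrt\kappa$ we have used $\|B\|+|b|=o\big(\Sigma\,m(p/h)\big)$. This inequality applies to $f_1$, and through $U$ to $f_2$. Moreover, $\|G_0\|=o(\beta)$. Hence
\[
 \beta\|f\|^2-\sum_{i=0}^2\langle f_i,K_\zeta f_i\rangle\geqslant(1-o(1))\,\Sigma\mathcal N .
\]

\emph{Terms involving the junction.} By Lemma~\ref{l:green}, $\big(\sum_n\|G_{na_i}\|^2\big)^{1/2}$ is $O(L_\kappa\kappa^{-1/2})$ for $d=2$ and $O(1)$ for $d=3$. Using \eqref{local} for $d=3$, we get $\langle f_i,K_\zeta f_0\rangle=o(\Sigma\mathcal N)$ for $i=1,2$.

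\emph{The term coupling the arms.} Let $u_i$ be the step function equal to $h^{-1/2}z_{i,n}$ on $(hn,hn+h)$. In \eqref{crossmain} we replace $\G_\kappa(\ell\rho(n,n'))$ by its mean value over $(n,n+1)\times(n',n'+1)$. Twice the real part of the new sum is exactly $\Sigma\mathfrak c[u]$. The error is bounded by \eqref{crosserror}, because $|\G_\kappa'(s)|\leqslant Cs^{1-d}\e^{-\kappa s/2}$ and the mean value over the first square is $O(L_\kappa)$.

The expression \eqref{crosserror} is $o(\Sigma\mathcal N)$. For $d=2$ this is clear. For $d=3$ we use \eqref{local} for finitely many entries of the matrix and the Hilbert--Schmidt bound for the rest. Altogether,
\begin{equation}\label{total}
 \langle f,K_\zeta f\rangle-\beta\|f\|^2\leqslant\Sigma\big(\mathfrak c[u]-(1-o(1))\mathcal N\big).
\end{equation}

\emph{Comparison of $\mathcal N$ with $\mathfrak m$.} The weights $w_n(p):=4\sin^2(p/2)/(p+2\pi n)^2$, $n\in\mathbb Z$, have the sum one. The Fourier transform of the step functions gives
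\[
 \mathfrak m[u]=\sum_{i=1}^2\int_{-\pi}^\pi|\tilde z_i(p)|^2\sum_{n\in\mathbb Z}w_n(p)\,m\Big(\frac{p+2\pi n}h\Big)\frac{dp}{2\pi}.
\]
For $|P'|\geqslant|P|$ the difference $m(P')-m(P)$ is at most $1/(2|P|)$ if $d=2$, and at most $\ln|P'/P|$ if $d=3$. So the inner sum exceeds $m(p/h)$ by at most $Ch$ or $C|p|$, respectively. In both cases this is $o(\mu+m(p/h))$, uniformly in $p$. Therefore
\[
 \mathfrak m[u]+\mu\|u\|^2\leqslant(1+o(1))\mathcal N .
\]

\emph{Conclusion.} Suppose that $\beta_j(\zeta,\omega)>\beta$ along a sequence $\kappa\searrow0$. Then the left hand side of \eqref{total} is non--negative on a $j$--dimensional space. By \eqref{total}, the map $f\mapsto u$ is injective on this space. Since $\mathfrak c$ is bounded, we get
\[
 \mathfrak c[u]-\mathfrak m[u]\geqslant(\mu-o(1))\|u\|^2
\]
on its image. This contradicts $\mu>\mu_j(\theta)$.
\end{proof}

\subsection{End of the proof}

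We have $\beta_j(t\eta,\omega)=t\beta_j(\eta,\omega)$. By \eqref{GA}, Lemma~\ref{l:minimax} applies to $t\xi$ and $t\zeta$ for small $t$, and all solutions of $t\beta_j=1$ tend to $\omega_+$. By \eqref{straight}, $\tau_t=\omega_+-\kappa_t^2$ exists and
\begin{equation}\label{threshold}
 t^{-1}=\alpha g(\kappa_t)+b+o(\kappa_t^{d-3}).
\end{equation}
This proves (a).

The straight guides $\xi$ and $\xi\circ\mathsf R^{-1}$ have the same spectrum. By Lemma~\ref{l:ess}, the bent guide has no essential spectrum in $(\omega_-,\tau_t)$. Let $\mu_j(\theta)>0$ and $r>1$. Lemma~\ref{l:lower}, \eqref{scaling} and \eqref{threshold} give
\begin{equation}\label{final}
 \beta_j(\zeta,\omega_+-r^2\kappa_t^2)-t^{-1}\geqslant\alpha\kappa_t^{d-3}\big(g(r)-g(1)+r^{d-3}\mu_j(\theta)+o(1)\big).
\end{equation}
The number $g(r)-g(1)+r^{d-3}\mu_j(\theta)$ has the sign of $r_j(\theta)-r$. For $r<r_j(\theta)$, Lemma~\ref{l:minimax} therefore shows that $\omega_j(t)$ exists and lies below $\omega_+-r^2\kappa_t^2$. Together with Lemma~\ref{l:model} this proves (b).

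If $N=1$, Lemma~\ref{l:upper} turns \eqref{final} into an equality. Hence $\omega_j(t)>\omega_+-r^2\kappa_t^2$ for $r>r_j(\theta)$ and small $t$. This proves (c). \qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:p2}

Let $\xi_*:=\eps_1-\eps_0$. We write $\beta_j(S,\omega)$ for $\beta_j(\xi_*1_S,\omega)$. This level is invariant under lattice translations of $S$ and, when positive, non--decreasing in $S$. By \eqref{GA} and \eqref{contrast} it is smaller than $1$ for $\omega$ close to $\omega_-$. Thus Lemma~\ref{l:minimax} applies to every $S$.

Let $a$ point along the $x_1$--axis. We choose finitely many strips $T_i:=\{|x_2-s_i|<3w/4\}$ such that every horizontal strip of half--width $5w/8$ lies in a lattice translate of one of them. Let
\[
 \beta^*(\omega):=\max_i\beta_1(T_i,\omega).
\]

\emph{Step 1: $\beta^*(\omega)\to\infty$ as $\omega\nearrow\omega_+$.} The edge $\omega_+$ is an isolated eigenvalue of some fibre, say at $k_0$. Let $\phi\neq0$ be the electric field of a corresponding Bloch wave. We choose $i$ such that $F:=\xi_*\phi1_Z\neq0$, where $Z$ is a period cell of $T_i$.

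For $k$ near $k_0$ the eigenvalues issuing from $\omega_+$ lie in $[\omega_+,\omega_++C|k-k_0|]$, and their total spectral projector is continuous in $k$. Since $\langle\phi,F\rangle\neq0$, the spectral theorem gives
\[
 \langle F,\Gamma(k,\omega)F\rangle\geqslant\frac{c\,1_{\{|k-k_0|<c\}}}{C|k-k_0|+\omega_+-\omega}-C
\]
for $\omega$ close to $\omega_+$. The mean value of the right hand side over the one--dimensional set $\{k\cdot a\equiv k_0\cdot a\}$ diverges as $\omega\nearrow\omega_+$. This proves the claim.

Hence there are $\tau$ in the gap and a strip $T=T_i$ with $\beta_1(T,\tau)=\beta^*(\tau)=1$. We put the origin and the vertex at one point on the axis of $T$. Let $T':=\{|x_2|<7w/8\}$.

\emph{Step 2: $\beta_1(T',\tau)>1$.} The fibres have discrete spectrum away from zero. Hence the positive part of $\Gamma(k,\tau)$ is compact, and the symbol $\mathsf K(p)$ of $T$ has no positive essential spectrum. So there are $p$ and $f\neq0$ with $\mathsf K(p)f=f$.

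Suppose that $\beta_1(T',\tau)=1$. Then $f$, extended by zero, maximises the Rayleigh quotient of the symbol of $T'$ at $p$. It is therefore an eigenvector of this symbol as well. The series
\[
 E:=\sum_{n\in\mathbb Z}\e^{\ii pn}\,G(\tau)\big[(\xi_*^{1/2}f)(\cdot-na)\big]
\]
converges in $L^2_{\rm loc}$ and is quasiperiodic along $a$. By \eqref{symbol}, $\xi_*^{1/2}E=f$ on the period cell of $T'$. Thus $E\neq0$,
\[
 \curl\curl E=\tau^2\eps_TE\ \text{ in }\R^2,\qquad E=0\ \text{ in }T'\setminus T .
\]
In the TM case this is the equation $-\Delta E=\tau^2\eps_TE$. In the TE case $H:=\curl E$ belongs to $H^1_{\rm loc}$ and solves $-\operatorname{div}(\eps_T^{-1}\nabla H)=\tau^2H$.

We now use unique continuation in the plane \cite{Al}: a weak solution of a uniformly elliptic equation in divergence form with bounded measurable real coefficients vanishes identically if it vanishes on an open set. In both cases this gives $E=0$, a contradiction.

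By continuity and monotonicity we may take for $\tau$ the smallest solution of $\beta^*=1$. Then there is $\omega_*<\tau$ in the gap with
\begin{equation}\label{window}
 \beta^*(\omega_*)<1<\beta_1(T',\omega_*).
\end{equation}
From now on $G=G(\omega_*)$.

\emph{Step 3: the straight guides.} Let $\chi\in C_0^\infty(-1,1)$ be real with $\int\chi^2=1$, and let $\chi_y(x):=L^{-1/2}\chi((x_1-y)/L)$. Then
\[
 \int_\R\chi_yG\chi_y\,dy=\frac1{2\pi}\int_\R|\hat\chi(q)|^2\,\e^{\ii qx_1/L}G\e^{-\ii qx_1/L}\,dq .
\]
Conjugation with $\e^{\ii qx_1/L}$ changes $\M$ by an operator of norm at most $|q|/L$. By the resolvent identity, the right hand side differs from $G$ by $O(1/L)$ in norm.

If $f$ is supported in $S_{\pm\vartheta}$, then $\chi_yf$ is supported in a horizontal strip of half--width $w/(2\cos\vartheta)+L\tan\vartheta$. For fixed $L$ and small $\vartheta$ this is less than $5w/8$. Integration over $y$ gives
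\[
 \beta_1(S_{\pm\vartheta},\omega_*)\leqslant\beta^*(\omega_*)+C/L .
\]
By \eqref{window} this is smaller than $1$ for large $L$. By Lemma~\ref{l:minimax}, the straight guides have no spectrum in $(\omega_-,\omega_*]$. By Lemma~\ref{l:ess}, the spectrum of the bent guide in this interval is discrete.

\emph{Step 4: the number of eigenvalues.} By \eqref{window} there are $\delta>0$ and a normalised $f$ with compact support in $T'$ such that $F:=\xi_*^{1/2}f$ satisfies $\langle F,GF\rangle\geqslant1+2\delta$. We take $n_0$ so large that the translates $f(\cdot-nn_0a)$ have disjoint supports and
\[
 \sum_{n\neq0}\big|\langle F(\cdot-nn_0a),GF\rangle\big|\leqslant\delta .
\]
On the span of these translates the Rayleigh quotient of $K_{\xi_*}(\omega_*)$ is at least $1+\delta$.

The set $V_\vartheta$ contains the rectangle
\[
 T'\cap\{3w/8<x_1\tan\vartheta<w/2\},
\]
whose length is $w/(8\tan\vartheta)$. For small $\vartheta$ it contains the supports of $j\geqslant c/\vartheta$ translates. Hence $\beta_j(V_\vartheta,\omega_*)>1$, and Lemma~\ref{l:minimax} completes the proof. \qed

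\section*{Appendix: the Maxwell operator}

The operator $\M(E,H):=(\ii\curl H,-\ii\curl E)$ is self--adjoint on its maximal domain in $L^2(\R^3,\mathbb C^6)$. For $d=2$ the fields do not depend on $x_3$, and we restrict $\M$ to the components $(E_3,H_1,H_2)$ (TM) or $(E_1,E_2,H_3)$ (TE). A permittivity is a real function $\eps\in L^\infty(\R^d)$ with a positive lower bound. The operator $\M_\eps:=\hat\eps^{-1}\M$ is self--adjoint for the scalar product with the weight $\hat\eps=\operatorname{diag}(\eps,1)$.

Let $(E_n,H_n)$ be a Weyl sequence for $\M_\eps$ at $\omega\neq0$ which tends to zero weakly. Then
\[
 \ii\curl H_n=\omega\eps E_n+o(1),\qquad-\ii\curl E_n=\omega H_n+o(1)\quad\text{in }L^2 .
\]
By the second relation the curl--free part of $H_n$ tends to zero. By the first one its complement is bounded in $H^1$. Hence $H_n\to0$ in $L^2_{\rm loc}$. For $0\leqslant\chi\in C_0^\infty$ we obtain
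\[
 \omega\int\chi\eps|E_n|^2=\ii\big\langle\curl(\chi E_n),H_n\big\rangle+o(1)\to0,
\]
so that $E_n\to0$ in $L^2_{\rm loc}$ as well.

The Floquet transform $F\mapsto\sum_{l\in\Lambda}\e^{-\ii k\cdot(x+l)}F(x+l)$ decomposes $\M_{\eps_0}$ into fibres acting on periodic fields. These are obtained by replacing $\nabla$ with $\nabla+\ii k$, which is a bounded perturbation, linear in $k$. The preceding argument, applied on the torus, shows that the spectrum of every fibre is discrete away from zero.

\end{document}
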